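\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\obs}{{\rm obs}}
\newcommand{\F}{\mathcal F}

\title{Obstacle numbers of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{obstacle number} of a graph is the least number of polygonal obstacles needed to realize it as the visibility graph of a planar point set. We show that every graph with $n$ vertices and bounded maximum degree has obstacle number $O(\sqrt n)$, even if the obstacles must be convex. The exponent cannot be lowered: some graphs of maximum degree $\Delta$ need $n^{1/2-O(1/\Delta)}$ obstacles of arbitrary shape.

We also show that the largest obstacle number of a $d$-degenerate graph is $n^{1-\Theta(1/d)}$, and that there are graphs with $m$ edges and obstacle number $\Omega(m/\log^2m)$.
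\end{abstract}

\section{Introduction}

Take finitely many points in the plane and some closed polygons, called \emph{obstacles}, that contain none of them. The obstacles may overlap, but no three of the points and corners may be collinear. Join two points whenever the segment between them misses every obstacle. If the resulting graph is isomorphic to $G$, we have an \emph{obstacle representation} of $G$. Following Alpert, Koch, and Laison \cite{AKL}, we write $\obs(G)$ for the least number of obstacles in such a representation. If the obstacles must be convex, the minimum is denoted by $\obs_c(G)$. Thus $\obs(G)\le\obs_c(G)$.

Mukkamala's thesis \cite{M} and the paper of Mukkamala, Pach, and P\'alv\"olgyi \cite{MPP} show that some graphs with $n$ vertices need $\Omega(n/\log n)$ obstacles. This was improved by Dujmovi\'c and Morin \cite{DM}, and then by Balko et al.\ \cite{B7} to $\Omega(n/\log\log n)$, and to $\Omega(n)$ for convex obstacles. From the other side, Balko, Cibulka, and Valtr \cite{BCV} proved that $O(n\log n)$ convex obstacles always suffice, and that $O(n)$ suffice if the chromatic number is bounded.

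These lower bounds come from dense graphs. The thesis \cite{M} proposes the study of sparse graphs, and asks for a sublinear upper bound at least in the planar case. Outerplanar graphs can be represented with one obstacle \cite{AKL}, or with five convex ones \cite{FSS}. For graphs of bounded degree, however, the best published upper bound known to us is the linear one. Counting has not given much either. By \cite{B7}, at most $2^{O(hn\log n)}$ graphs can be represented with $h$ obstacles, and at most $2^{O(n(h+\log n))}$ with $h$ convex obstacles. For a fixed maximum degree, this yields only a constant and a logarithmic lower bound, respectively.

We show that the true order of growth is polynomial, with exponent tending to $1/2$.

\begin{theorem}\label{degup}
Every graph $G$ with $n$ vertices and maximum degree $\Delta\ge1$ satisfies
$$\obs_c(G)=O(\Delta^3\sqrt n).$$
\end{theorem}

\begin{theorem}\label{deglow}
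There is a constant $C$ such that, for every $\Delta\ge 1$ and every sufficiently large $n$, some graph $G$ with $n$ vertices and maximum degree at most $\Delta$ satisfies
$$\obs(G)\ge n^{1/2-C/\Delta}.$$
\end{theorem}

In particular, if $\Delta\to\infty$ and $\Delta=n^{o(1)}$, then the largest obstacle number of a graph of maximum degree at most $\Delta$ is $n^{1/2+o(1)}$.

A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. For these graphs the obstacle number is still sublinear, but the exponent tends to $1$.

\begin{theorem}\label{dgnup}
For every fixed $d\ge1$, every $d$-degenerate graph $G$ with $n$ vertices satisfies
$$\obs_c(G)=O\left(n^{1-1/(4d+5)}\right).$$
\end{theorem}

\begin{theorem}\label{dgnlow}
There is a constant $C$ such that, for every $d\ge1$ and every sufficiently large $n$, some $d$-degenerate graph $G$ with $n$ vertices satisfies
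$$\obs(G)\ge n^{1-C/d}.$$
\end{theorem}

Planar graphs are $5$-degenerate, so Theorem \ref{dgnup} includes the sublinear bound asked for in \cite{M}, with convex obstacles. It is also observed in \cite{M} that $O(m)$ obstacles suffice for a graph with $m$ edges. Dense graphs give lower bounds only of order about $\sqrt m$. We prove that the upper bound is nearly tight.

\begin{theorem}\label{edges}
For every sufficiently large $m$, some graph $G$ with at most $m$ edges satisfies
$$\obs(G)=\Omega(m/\log^2m).$$
\end{theorem}

The upper bounds are proved in Section \ref{sec:up}. They use an idea of \cite{BCV}: concurrent segments between two arithmetic progressions can be perturbed so that they all bound one convex face. We apply it to clusters of vertices, and twice, with opposite convexities, so that an edge can be enclosed from both sides.

The lower bounds are proved in Section \ref{sec:low} by counting, as in \cite{MPP} and in the work on slope number and geometric thickness of bounded-degree graphs \cite{PP,BMW}. The difficulty is that a single nonconvex obstacle can wind around all the vertices. We control this by walking along its boundary, a device also used by Arkin et al.\ \cite{Arkin} to bound the complexity of a face.

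In a straight-line drawing, the \emph{faces} are the components of the plane after the vertices and edges are removed. Every obstacle lies in one face, and we call these faces \emph{occupied}. Two vertices are adjacent precisely when the segment between them misses all occupied faces. Logarithms are in base $2$.

\section{Proof of Theorems \ref{degup} and \ref{dgnup}}\label{sec:up}

\subsection{Drawing strategy}

\begin{definition}
Consider a partition of $V(G)$ into sets, called \emph{clusters}. We say that it is \emph{$\chi$-simple} if it refines a proper coloring with $\chi$ colors, and any two clusters are joined by no edge, by exactly one edge, or by all possible edges.
\end{definition}

\begin{lemma}\label{simple}
If $G$ has a $\chi$-simple partition into $k$ clusters, then $\obs_c(G)\le3\chi k$.
\end{lemma}

\begin{proof}
We may assume that every color is used. We choose three small positive numbers $\eta,\varepsilon,\delta$, in this order.

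\medskip\noindent{\sc Step} 1: \emph{Placing the colors.}
Take algebraically independent numbers $p_1<\dots<p_\chi$, and put $P_i=(p_i,p_i^2)$. Call the segments $P_iP_j$ \emph{diagonals}. Over the abscissa $x$, the line $P_iP_j$ has height $x^2+(x-p_i)(p_j-x)$. By independence, no trisection point of a diagonal lies on another diagonal. The vertices of color $i$ will be placed near $P_i$, on the \emph{concave} curve
$$P_i(\tau)=(p_i+\tau,\ p_i^2+2p_i\tau-\tau^2).$$

Fix $i<j$ and write $x=(1-\lambda)p_i+\lambda p_j$. The height of the line $P_i(\tau)P_j(\tau')$ above the diagonal $P_iP_j$ is a smooth function of $\lambda,\tau,\tau'$, of the form
\begin{equation}\label{height}
(p_j-p_i)\bigl(\lambda\tau'-(1-\lambda)\tau\bigr)+O(\tau^2+\tau'^2).
\end{equation}

\noindent{\sc Step} 2: \emph{Placing the clusters.}
Number the clusters of color $i$ from $1$ to $k_i$. Let $f(a)=a+\eta a^2$, and let the \emph{center} of cluster $a$ be $P_i(\varepsilon f(a))$. The \emph{axis} of two clusters of different colors is the segment joining their centers.

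Consider cluster $a$ of color $i$ and cluster $b$ of color $j>i$. Use the affine coordinates $(\lambda,Y)$, where $Y$ is the height above $P_iP_j$ divided by $\varepsilon(p_j-p_i)$. By \eqref{height}, as $\varepsilon\to0$, their axis tends to the line
$$Y=\varphi_{ab}(\lambda)=\lambda f(b)-(1-\lambda)f(a).$$
The pairs $(a,b)$ with a given value of $b-2a$ form a \emph{lower family}. Those with a given value of $2b-a$ form an \emph{upper family}. There are fewer than $3(k_i+k_j)$ families for these two colors, and hence at most $3(\chi-1)k$ families altogether.

For $\eta=0$, the lines of a lower family meet in a point with $\lambda=1/3$, and those of an upper family meet in a point with $\lambda=2/3$. No other line $\varphi_{ab}$ passes through that point. For each family, choose a closed disc $U$ around its point, in the $(\lambda,Y)$-plane, that misses the lines outside the family. Make $U$ so small that its range of $\lambda$ lies in $[1/4,3/4]$, and that the part of $P_iP_j$ in this range misses all other diagonals.

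Now let $\eta>0$ be small. The lower family of $(a,b)$ consists of pairs $(a+s,b+2s)$. For fixed $\lambda$, the height $\varphi_{a+s,b+2s}(\lambda)$ is a quadratic polynomial in $s$ with leading coefficient $\eta(5\lambda-1)$. Its linear term vanishes at
$$\lambda=\frac{f'(a)}{f'(a)+2f'(b)},$$
which tends to $1/3$ as $\eta\to0$. Thus, at some interior point of $U$, the line $\varphi_{ab}$ is strictly below all other lines of its lower family.

For the upper family $(a+2s,b+s)$, the leading coefficient is $\eta(5\lambda-4)$. The linear term vanishes at $\lambda=2f'(a)/(2f'(a)+f'(b))$, which tends to $2/3$. Thus, at some interior point of the disc of this family, $\varphi_{ab}$ is strictly above all its other lines.

For small $\varepsilon$, the same statements hold for the axes. We say that the points just found on the axes are \emph{marked}. Moreover, each set $U$ misses every axis outside its family, including those belonging to other pairs of colors.

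\medskip\noindent{\sc Step} 3: \emph{Placing the vertices.}
Put the $r$-th vertex of cluster $a$ of color $i$ at $P_i(\varepsilon f(a)+\delta^ir)$. The segments between two clusters of colors $i<j$ form a \emph{bundle}, which tends to their axis as $\delta\to0$.

In the range $1/4\le\lambda\le3/4$, the segments of a bundle are pairwise disjoint. This is clear for two segments with the same left endpoint. Otherwise, by \eqref{height}, the change of the left endpoint changes the height by at least a constant times $\delta^i$, while the change of the right endpoint contributes only $O(\delta^j)$. So in this range the bundle is ordered from bottom to top. Since the partition is simple, the edges of $G$ in the bundle are consecutive in this order.

\medskip\noindent{\sc Step} 4: \emph{Placing the obstacles.}
Consider a lower family. For each of its bundles, choose a point on the vertical line through its marked point, and very close to it, as follows. The point lies below the edges of the bundle, and above those non-edges of the bundle that are below these edges. If the bundle has no edge, the point lies above the whole bundle. For small $\delta$, this point is in $U$ and below all other bundles of the family. Choose one more point of $U$, below all bundles of the family.

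Let the obstacle be the convex hull of the chosen points. It lies strictly below every edge of the family. It misses all other edges, because it is contained in $U$. Each of the non-edges mentioned above separates two chosen points, and is therefore blocked.

The upper families are treated symmetrically. Their obstacles block the non-edges above the edges of each bundle. So all non-edges between different colors are blocked.

For color $i$, add the convex hull of the midpoints of all pairs of vertices of that color. This set lies near $P_i$ and strictly below the concave curve $P_i(\tau)$. An edge with an endpoint on this curve runs above the tangent line at that endpoint, and all other edges stay away from $P_i$. So this obstacle blocks all pairs of color $i$, and it meets no edge or vertex.

Finally, thicken the obstacles slightly and perturb everything into general position. We have used at most $3(\chi-1)k+\chi\le3\chi k$ obstacles.
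\end{proof}

\subsection{Bounded degree}

We need a partition in which any two clusters are joined by at most one edge. Such partitions are known as harmonious colorings (see McDiarmid and Luo \cite{ML}). We recall the greedy argument.

\begin{proof}[Proof of Theorem \ref{degup}]
We may assume $\Delta\le\sqrt n$, since one obstacle for each non-edge always suffices. Fix a proper coloring with $\Delta+1$ colors, and let $w=\lceil\sqrt n/\Delta\rceil$. For each color, prepare $\lfloor n/w\rfloor+\Delta^2+w\Delta^2+1=O(\Delta\sqrt n)$ empty clusters.

Insert the vertices one by one. Put $v$ into a cluster of its color that
\begin{enumerate}
\item has fewer than $w$ vertices,
\item contains no vertex at distance two from $v$, and
\item is not yet joined to the cluster of any inserted neighbor of $v$.
\end{enumerate}
These conditions exclude at most $n/w$, $\Delta^2$, and $w\Delta^2$ clusters, respectively, so a choice exists. By the second condition, the neighbors of any vertex lie in distinct clusters. By the third, no two clusters are ever joined twice. Lemma \ref{simple} applies with $\chi=\Delta+1$ and $k=O(\Delta^2\sqrt n)$.
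\end{proof}

\subsection{Bounded degeneracy}

A \emph{sunflower} is a family of sets whose pairwise intersections are all equal. By a theorem of Erd\H os and Rado \cite{ER}, any family of more than $s!(W-1)^s$ distinct $s$-element sets contains a sunflower with $W$ members.

\begin{proof}[Proof of Theorem \ref{dgnup}]
The implied constants depend on $d$. Let $w=\lfloor n^{1/(4d+5)}\rfloor$ and $W=w^4$, and assume $w\ge2$. Fix a proper coloring with $d+1$ colors, and an orientation with all out-degrees at most $d$. Call a vertex \emph{high} if its degree exceeds $w$, and \emph{low} otherwise. There are at most $2dn/w$ high vertices. Make these and their out-neighbors into singleton clusters.

Every remaining vertex is low and has at most $d$ high neighbors. Pad its set of high neighbors to size $d+1$ with dummy elements of its own. Within each color, repeatedly remove a set of $W$ vertices whose padded sets form a sunflower, and call it a \emph{pool}. Only $O(W^{d+1})=O(n/w)$ vertices are left over, and we make them singletons too. Each high vertex is adjacent to none, one, or all of the vertices of a pool. This remains true for every subset of a pool.

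Split each pool independently at random into clusters of size $w$. Two given vertices of a pool fall into the same cluster with probability at most $w^{-3}$. Call an edge between low vertices \emph{bad} if another edge joins the same two clusters.

Fix an edge between low vertices, and regard singletons as pools of their own. At most $Ww=w^5$ other edges join the same two pools, and at most $2w$ of them share an endpoint with the given edge. Hence this edge is bad with probability at most $w^5\cdot w^{-6}+2w\cdot w^{-3}\le3/w$.

Choose a splitting with at most $3dn/w$ bad edges, and make their endpoints into singleton clusters. Now any two clusters of low vertices are joined by at most one edge. The partition is $(d+1)$-simple and has $O(n/w)$ clusters, so Lemma \ref{simple} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{deglow}, \ref{dgnlow}, and \ref{edges}}\label{sec:low}

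Let $G$ be a graph on $V=\{1,\dots,n\}$, and fix a representation of $G$ with $h\le n$ obstacles. We may assume that the vertices have distinct $x$-coordinates.

\subsection{Definitions}

An edge is \emph{essential} if a subsegment of it lies on the boundary of an occupied face. Let $N$ be the number of essential edges. Erasing the other edges does not change the occupied faces.

\medskip\noindent{\bf Trees.}
From each vertex draw two vertical \emph{walls}, upward and downward, until they hit an edge, or to infinity if they hit none. The walls cut the occupied faces into at most $h+2n$ cells. No cell has an angle larger than $\pi$, so the cells are convex.

Inside the occupied faces, choose a point in each cell and on each wall. Call these at most $5n$ points \emph{nodes}. Join the node of each wall to the nodes of the two adjacent cells, and keep a spanning tree in each occupied face. The resulting plane forest is the \emph{skeleton}.

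For each essential edge, choose one point of it on the boundary of one of these cells. Call this point the \emph{contact} of the edge, and join it to the node of the cell by a segment, its \emph{leg}. The skeleton and the legs form at most $h$ plane trees, and every contact is a leaf. An edge meets these trees only in its own contact, if it has one.

We make all these choices generically. Then no line spanned by two vertices contains a node or the contact of another edge, and no two such lines cross on a tree.

\medskip\noindent{\bf Blocks.}
Let $T$ be one of the trees having a contact. Add a point $\infty$ to the plane, and cut the resulting sphere open along $T$. We obtain a closed disc $D$ whose boundary circle runs once around $T$. Each contact of $T$ appears on this circle once.

Two points of the circle are \emph{special}: the start of the upward ray from a highest point of $T$, and the start of the downward ray from a lowest point. Fix an integer $\ell\ge1$. Divide the two open arcs between the special points into as few intervals as possible, each containing at most $\ell$ contacts. These intervals, and the two special points themselves, are the \emph{blocks} of $T$. Over all trees, the number of blocks is at most
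\begin{equation}\label{blocks}
N/\ell+4h.
\end{equation}

\noindent{\bf Chords.}
Direct each essential edge so that its leg is on its left. This gives it a \emph{tail} and a \emph{head}. Let $z\in T$ be its contact. The \emph{tail chord} of $z$ is the segment from $z$ through the tail to the next point of $T$. If there is no such point, it is the whole ray. The \emph{head chord} is defined in the same way. We regard chords as arcs in $D$.

A chord is \emph{short} if it ends in the block in which it starts. It then cuts off a part of $D$ that meets the circle only within this block. The interior of this part is its \emph{pocket}. A contact is \emph{free} if neither of its chords is short.

\subsection{Preliminaries}

We use Warren's theorem in the following form \cite{W,PR}. If $s\ge r\ge2$, then $s$ real polynomials of degree at most $q$ in $r$ variables have at most $(50qs/r)^r$ sign patterns, zeros allowed.

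The \emph{type} of the representation consists of the following data:
\begin{itemize}
\item the skeleton, as an abstract forest;
\item the order of the $x$-coordinates of the vertices and nodes, and the orientations of their triples;
\item for any three lines spanned by vertices, whether the first two cross, and if so, the position of the crossing relative to the third.
\end{itemize}

\begin{lemma}\label{types}
There are at most $n^{C_0n}$ types, where $C_0$ is an absolute constant. The type and the set of essential edges determine $G$.
\end{lemma}

\begin{proof}
There are $n^{O(n)}$ forests on at most $5n$ nodes. The other data are determined by the signs of $n^{O(1)}$ polynomials of bounded degree in at most $12n$ coordinates. So the first statement follows from Warren's theorem.

The type determines the arrangement of all lines spanned by vertices, and the positions of the vertices and nodes in it. The occupied faces are those faces of the drawing of the essential edges that contain nodes. Hence we can tell which segments meet them.
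\end{proof}

An edge at $u$ is \emph{$q$-extreme at $u$} if one of the two open half-planes bounded by its line contains fewer than $q$ other neighbors of $u$.

\begin{lemma}\label{pockets}
\begin{enumerate}
\item[(a)] If two short chords start in different blocks of the same tree, then their pockets, together with the chords themselves, have no vertex in common.
\item[(b)] Suppose that a short chord of an edge $e$ passes through the endpoint $u$ of $e$. If its pocket contains fewer than $q$ neighbors of $u$, then $e$ is $q$-extreme at $u$.
\item[(c)] At most $4q-2$ edges are $q$-extreme at any vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The endpoints of the two chords do not alternate on the circle, so the chords cross an even number of times. They lie on different lines, so they cross at most once. Hence they are disjoint, and they cut off disjoint parts of $D$.

(b) Near $u$, the pocket occupies one side of the line of $e$. An edge leaving $u$ toward this side starts in the pocket and does not meet the chord again. It can touch the tree only at its own contact. This is a leaf and not an end of the chord, so the edge stays in the pocket after passing it. Thus all neighbors of $u$ on this side belong to the pocket.

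(c) Direct the edges away from the vertex. Suppose that $s$ of them each have fewer than $q$ neighbors on their left. Of any two of these edges, one lies to the left of the other. Therefore $\binom s2\le s(q-1)$, which gives $s\le2q-1$. The same holds on the right.
\end{proof}

The next lemma shows that the free contacts of a block behave like the sides of a convex polygon.

\begin{lemma}\label{free}
The tail chords of the free contacts in a block are pairwise disjoint in the plane, and so are their head chords.
\end{lemma}

\begin{proof}
Suppose that the tail chords of two free contacts $z,z'$ in one block cross at a point $y$. The path $zyz'$ divides $D$ into two parts. Let $R$ be the part that borders the interval $I$ of the block between $z$ and $z'$.

We first show that $R$ is bounded. If $y$ is not higher than the highest point of $T$, then the upward ray from that point misses the path. Otherwise, the downward ray from the lowest point misses it. In either case $\infty$ lies in the same part as a special point. The special points are not in $I$, so $\infty\notin R$.

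Every leg is on the left of its edge. Hence, as we go around the circle, the tail chord and the head chord occur in the same order at every contact. It follows that the head chord of one of the two contacts, say $z$, starts in $R$.

This chord continues the segment $yz$ beyond $z$, so it meets the path $zyz'$ only at $z$. Since $R$ is bounded, the chord must end in $I$. It is therefore short, a contradiction. The argument for head chords is symmetric.
\end{proof}

Divide the free contacts of a block into four \emph{classes}, according to which of their two chords are bounded. Let $z,z'$ belong to the same class. Their tail chords are either two disjoint arcs ending outside the block, or two arcs ending at $\infty$. In both cases they cut out of $D$ an open region that borders both chords and the interval of the block between $z$ and $z'$. Call it the \emph{tail wedge} of $z,z'$. Define the \emph{head wedge} similarly.

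By Lemma \ref{free}, the tail wedge contains the tails belonging to all free contacts between $z$ and $z'$. Also, if $z_1,z_1',z_2,z_2'$ belong to one class and occur in this order, then the tail wedges of $z_1,z_1'$ and of $z_2,z_2'$ are disjoint. The same statements hold for heads.

\begin{lemma}\label{family}
The type determines a family $\F$ of $n^{O(1)}$ subsets of $V$ that includes all singletons and the vertex set of every pocket and every wedge.
\end{lemma}

\begin{proof}
Call a subset of $V$ \emph{basic} if it is one of the following:
\begin{itemize}
\item the set of vertices in the intersection of a vertical strip and a half-plane;
\item the set of vertices lying vertically below an odd number of segments of some path in the skeleton, each segment being taken without its right endpoint.
\end{itemize}
There are $n^{O(1)}$ basic sets, and they are determined by the type. They include $V$, the singletons, and the set of vertices below any given segment.

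A pocket or a wedge is separated from the rest of $D$ by one or two chords. Complete these chords to a closed polygonal curve by adding paths in $T$. If the chords are rays, cut them off far away and join their ends by a few segments outside a large box. The curve consists of at most two paths in the skeleton and a bounded number of further segments.

As a point moves within the box and off $T$, the parity of the number of segments of the curve above it changes exactly when it crosses one of the chords. So our region consists of the points with one of the two parities. Its vertex set is therefore the symmetric difference of a bounded number of basic sets, where singletons are used to correct for the vertices on the chords. Let $\F$ consist of all such symmetric differences.
\end{proof}

\subsection{Proof of Theorems \ref{dgnlow} and \ref{edges}}

\begin{lemma}\label{cover}
If every edge of $G$ has an endpoint in a set $A$ of $t\ge1$ vertices, then
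$$N\le4n+24ht^2.$$
\end{lemma}

\begin{proof}
Take $\ell=4t$. By Lemma \ref{free}, the free contacts of a block have distinct tails and distinct heads. So a block contains at most $2t$ free contacts.

By Lemma \ref{pockets}(a), at most $t$ blocks of each tree have a short chord with a vertex of $A$ on it or in its pocket. Over all trees, such blocks contain at most $ht\ell$ contacts.

Every other contact that is not free has a short chord through an endpoint $u\notin A$, with no vertex of $A$ in its pocket. All neighbors of $u$ lie in $A$, so the edge is $1$-extreme at $u$ by Lemma \ref{pockets}(b). By part (c), there are at most $2n$ such edges.

Using \eqref{blocks}, we obtain $N\le2t(N/\ell+4h)+ht\ell+2n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dgnlow}]
Let $C=2C_0+15$. The statement is trivial for $d\le C$, so suppose $d>C$. Put $t=\lceil n^{(C_0+7)/d}\rceil$ and $A=\{1,\dots,t\}$. Consider the bipartite graphs between $A$ and $V\setminus A$ in which every vertex outside $A$ has degree $d$. They are $d$-degenerate, and their number is
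$$\binom td^{n-t}\ge(t/d)^{d(n-t)}=n^{(C_0+7-o(1))n}.$$

If such a graph has a representation with at most $n/(24t^2)$ obstacles, then $N\le5n$ by Lemma \ref{cover}. There are at most $n^{6n}$ sets of at most $5n$ edges. By Lemma \ref{types}, at most $n^{(C_0+6)n}$ graphs can arise in this way. So some graph needs more than $n/(24t^2)$ obstacles. For large $n$, this is at least $n^{1-C/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edges}]
Let $n$ be large, $t=\lceil2C_0\log n\rceil$, and $A=\{1,\dots,t\}$. There are $2^{t(n-t)}$ bipartite graphs between $A$ and $V\setminus A$.

If one of them has a representation with at most $n/(1000t)$ obstacles, then $N\le nt/30$ by Lemma \ref{cover}. By Lemma \ref{types}, the number of such graphs is at most
$$n^{C_0n}(30e)^{nt/30}\le2^{3nt/4}<2^{t(n-t)}.$$
Hence some graph with at most $nt=O(n\log n)$ edges needs $\Omega(n/\log n)$ obstacles. Given $m$, take the largest $n$ with $nt\le m$.
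\end{proof}

\subsection{Proof of Theorem \ref{deglow}}

Let $C_1$ be a large absolute constant. We may assume that $\Delta$ is large in terms of $C_1$, since for bounded $\Delta$ the theorem becomes trivial on increasing $C$. Let $n$ be large in terms of $\Delta$, and put
$$c=C_1/\Delta,\qquad m=\lfloor\Delta n/4\rfloor,\qquad g=\lfloor\Delta/200\rfloor,\qquad \ell=\lceil n^{1/2+c}\rceil.$$
The constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise.

Consider the graphs on $V$ with $m$ edges and maximum degree at most $\Delta$. If we add edges one at a time, at least $n/2$ vertices always have degree less than $\Delta$. So there are at least $n^2/10$ choices at each step, and the number of these graphs is at least
\begin{equation}\label{many}
\frac{(n^2/10)^m}{m!}\ge\left(\frac n{3\Delta}\right)^m\ge n^{m-n}.
\end{equation}
Suppose that such a graph $G$ has a representation with $h\le n^{1/2-3c}$ obstacles. We show that $G$ has a short description.

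A \emph{bunch} is a set of $g$ edges of $G$, each joining $X$ to $Y$, for some $X,Y\in\F$ with $|X||Y|\le n^{1-c}$. Choose a maximal collection of pairwise edge-disjoint bunches, and let $E'$ be their union. By maximality, out of any $2g$ edges joining two such sets $X,Y$, at least $g$ belong to $E'$.

\begin{claim}
We have $N\le m/4+804|E'|+o(n)$ as $n\to\infty$.
\end{claim}

\begin{proof}
We count the contacts in three groups.

\medskip\noindent{\bf Case 1:} \emph{Contacts in a block that has a pocket with more than $n^{1-c}$ vertices.}

By Lemma \ref{pockets}(a), each tree has at most $n^c$ such blocks. Together they contain at most $hn^c\ell=O(n^{1-c})$ contacts.

\medskip\noindent{\bf Case 2:} \emph{Other contacts that are not free.}

Such a contact has a short chord through an endpoint $u$, and its pocket has at most $n^{1-c}$ vertices. If the pocket contains fewer than $2g$ neighbors of $u$, then the edge is $2g$-extreme at $u$. By Lemma \ref{pockets}(c), this accounts for at most $8gn\le m/4$ edges.

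Otherwise, let $X=\{u\}$ and let $Y$ be the vertex set of the pocket. Then at least $g$ edges at $u$ belong to $E'$. There are at most $2|E'|/g$ vertices with this property. They are incident to at most $2\Delta|E'|/g\le800|E'|$ edges.

\medskip\noindent{\bf Case 3:} \emph{Free contacts.}

Divide each class of each block into \emph{runs} of $2g+2$ consecutive members, discarding a remainder of fewer than $2g+2$. The first and last members of a run determine a tail wedge and a head wedge. Discard the run if either wedge has more than $n^{(1-c)/2}$ vertices.

Within a class, the tail wedges are pairwise disjoint, and so are the head wedges. So we discard at most $2n^{(1+c)/2}$ runs in each class. By \eqref{blocks}, there are $O_\Delta(n^{1/2-c})$ blocks. Thus only $O_\Delta(n^{1-c/2})$ contacts are discarded in total.

In each remaining run, the $2g$ inner edges join the tail wedge to the head wedge. At least $g$ of them therefore belong to $E'$. Every essential edge has just one contact, so these runs contain at most $(2g+2)|E'|/g\le4|E'|$ contacts.
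\end{proof}

Suppose first that $|E'|\le m/4000$. Then $N\le m/2$ by the claim. There are at most $(en)^{m/2}$ sets of at most $m/2$ edges. By Lemma \ref{types}, the number of graphs in this case is at most
\begin{equation}\label{first}
n^{m/2+O(n)}.
\end{equation}

Suppose next that $|E'|>m/4000$. Then $G$ contains $r=\lceil m/(4000g)\rceil=O(n)$ edge-disjoint bunches. Describe $G$ by giving the type, these $r$ bunches, and its remaining $m-rg$ edges.

Once the type is known, Lemma \ref{family} leaves $n^{O(1)}$ choices for the sets $X,Y$ of a bunch. There are then at most $n^{(1-c)g}$ choices for its edges. Since $m-rg\ge n$, there are at most $(en)^{m-rg}$ choices for the remaining edges. The number of graphs in this case is thus at most
\begin{equation}\label{second}
n^{C_0n}\left(n^{O(1)}n^{(1-c)g}\right)^r(en)^{m-rg}\le n^{m-crg+O(n)}\le n^{m-C_1n/20000+O(n)}.
\end{equation}

If $C_1$ and $\Delta$ are large enough, the sum of \eqref{first} and \eqref{second} is smaller than \eqref{many}. Hence some graph of maximum degree at most $\Delta$ needs more than $n^{1/2-3C_1/\Delta}$ obstacles. \qed

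\section{Open problems}

The constant in Theorem \ref{deglow} is large, and the proof says nothing about small degrees. What is the least $\Delta$ for which graphs of maximum degree $\Delta$ have unbounded obstacle number? In particular, is the obstacle number of cubic graphs bounded? For a fixed large $\Delta$, we do not know whether the loss of $C/\Delta$ in the exponent is necessary. Similarly, Theorems \ref{dgnup} and \ref{dgnlow} determine the coefficient of $1/d$ only up to a constant factor.

Our results do not settle the order of the largest obstacle number among all graphs with $n$ vertices. Lemma \ref{simple} cannot improve the bound $O(n\log n)$ of \cite{BCV} for dense random graphs, and the arguments of Section \ref{sec:low} give no superlinear lower bound.

\end{document}
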